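\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\def\Proof{\noindent{\it Proof -- }}
\def\<{\langle}
\def\>{\rangle}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\E{{\mathcal E}}
\def\W{{\mathcal W}}
\def\un{{\bf 1}}
\def\Tr{\operatorname{Tr}}

\title[Jack connection coefficients and Lagrange inversion]
{Jack connection coefficients and Lagrange inversion:\\
Single cycles and Euclidean triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the leading coefficients of the Goulden-Jackson polynomials,
which deform the connection coefficients of the symmetric groups, are given by
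a multivariate Lagrange inversion. We obtain subtraction-free formulas for
them, in every genus, for two families of triples of partitions: those
containing a hook, and those attached to a Euclidean triangle group with one
exceptional part. As a consequence, the positivity predicted by the
$b$-conjecture holds for the first family up to genus $2$, and for all but
finitely many members of the second one in genus $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $J_\theta$ be the integral Jack functions with parameter $\alpha=1+b$,
written as polynomials in the power sums. The object of this paper is the
series in three sets of power sums
\begin{equation}
\Phi(p,p',p'')=\sum_\theta
\frac{J_\theta(p)J_\theta(p')J_\theta(p'')}{\<J_\theta,J_\theta\>}\,t^{|\theta|},
\end{equation}
and the \emph{Goulden-Jackson polynomials} $h_{\lambda\mu\nu}$ defined by
\begin{equation}\label{eq:defh}
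\W:=\alpha\log\Phi=\sum_{n\ge1}\frac{t^n}{n}\sum_{\lambda,\mu,\nu\vdash n}
h_{\lambda\mu\nu}(b)\,p_\lambda p'_\mu p''_\nu .
\end{equation}
Set $d=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu)$, and call $d/2$ the
\emph{genus}. It is known that $h_{\lambda\mu\nu}$
\begin{enumerate}[label=(\roman*)]
\item is a polynomial in $b$ of degree at most $d$ \cite{DF};
\item counts rooted bipartite maps with black degrees $\lambda$, white degrees
$\mu$ and face degrees $2\nu$, on oriented surfaces for $b=0$ and on all
surfaces for $b=1$ \cite{GJ,GJz};
\item counts, for $\nu=(n)$ and $d=0$, the noncrossing partitions of type
$\lambda$ with Kreweras complement of type $\mu$.
\end{enumerate}
The numbers in (iii) determine the graded Farahat-Higman algebra. They are
computed by Lagrange inversion \cite{Mcd,GJt}, and Novelli and Thibon have
lifted this computation to noncommutative symmetric functions \cite{NT}.

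The main problem about the other coefficients is the \emph{$b$-conjecture}
\cite{GJ}, which asserts that $h_{\lambda\mu\nu}\in{\mathbb N}[b]$ (see
\cite{BD,Moz,Th} for recent formulations). Chapuy and Do\l\k{e}ga \cite{CD}
have proved it for the sum over all $\nu$ of a given length, hence for
$\nu=(n)$. For individual triples, even the sign of the
\emph{leading coefficient}
\begin{equation}
\tau_{\lambda\mu\nu}=[b^d]\,h_{\lambda\mu\nu}(b)
\end{equation}
is unknown in general. For $d=2$, it compares the numbers of maps with given
degrees on the Klein bottle and on the torus.

We shall see that Lagrange inversion governs all the $\tau_{\lambda\mu\nu}$,
and prove their nonnegativity in every genus for two infinite families. We do
not prove the $b$-conjecture itself.

\begin{definition}
A \emph{weighted map} of order $j$ is a triple $M=(\sigma,\pi,w)$, where
$\sigma,\pi\in\SG_j$ generate a transitive group and $w$ assigns a positive
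integer to each element of $[j]$. Summing $w$ over each cycle of $\sigma$
(resp. of $\pi$) gives a partition $\lambda(M)$ (resp. $\mu(M)$) of the total
weight $|M|$. We set $d(M)=j+1-\ell(\lambda(M))-\ell(\mu(M))$.
\end{definition}

The first family describes the multiplication of an arbitrary conjugacy class
by the class of $j$-cycles.

\begin{theorem}\label{th:hook}
Let $2\le j\le n$ and $\lambda,\mu\vdash n$. Then
$\tau_{\lambda,\mu,(j,1^{n-j})}$ is equal to $n/j!$ times the number of
weighted maps $M$ of order $j$ with $\lambda(M)=\lambda$ and $\mu(M)=\mu$.
\end{theorem}

The case $j=n$ is due to Do\l\k{e}ga \cite{Dol}. A sum over transitive pairs
also occurs in \'Sniady's formula \cite{Sni} for the top degree part of a Jack
character, of which Theorem~\ref{th:hook} is the counterpart for structure
constants.

\medskip
{\footnotesize
For example, for $j=3$ and $\lambda=\mu=(n)$, there are four pairs
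$(\sigma,\pi)$ and $\binom{n-1}2$ weights, so that $\tau=2\binom n3$.
}

\medskip
In the second family, the three partitions have unboundedly many parts, none
of them equal to $1$. Let $(k_1,k_2,k)$ be one of the \emph{Euclidean triples}
$(3,3,3)$, $(2,4,4)$, $(2,3,6)$. For $2\le j\le m$ and $n=km$, let
$h^{(k)}_{j,m}$ be the polynomial attached to
\begin{equation}
(k_1^{\,n/k_1}),\quad (k_2^{\,n/k_2}),\quad (jk,k^{m-j}),
\end{equation}
and let $\tau^{(k)}_{j,m}$ be its leading coefficient. Here $d=j+1$. For
$k=6$, the maps are the triangulations in which all vertices but one have
degree~$6$.

\begin{theorem}\label{th:eucl}
For every $j\ge2$,
\begin{equation}\label{eq:eucl}
\sum_{m\ge j}\tau^{(k)}_{j,m}\frac{q^m}{m}
=\frac1{j!}\sum_M
\frac{k^{d(M)}\,(k-1)^{\ell(\lambda(M))}\,q^{|M|}}
{\prod_i(1-q^{\lambda_i(M)})\prod_i(1-q^{\mu_i(M)})},
\end{equation}
where $M$ runs over the weighted maps of order $j$. In particular, all the
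$\tau^{(k)}_{j,m}$ are positive.
\end{theorem}

{\footnotesize
For example, for $k=6$ and $m=j=2,3$, one finds $60$ and $1105$. These are the
numbers of rooted oriented cubic maps with $4$ and $6$ vertices, as required
by Theorem~\ref{th:hook}.
}

\medskip
In low genus, these results control the whole polynomial. Write
$\sigma_i(m)$ for the sum of the $i$-th powers of the divisors of $m$.

\begin{theorem}\label{th:low}
{\rm (a)} If $\nu=(j,1^{n-j})$ with $j\ge2$, and $d\le4$, then all the
coefficients of $h_{\lambda\mu\nu}(b)$ are nonnegative.

{\rm (b)} For each Euclidean triple,
\begin{equation}\label{eq:low}
h^{(k)}_{2,m}(b)=\binom k2 m\,(\sigma_2(m)-\sigma_1(m))\,b^3+\tau'_m\,b(1+b),
\end{equation}
where $\tau'_m\ge(\frac12-o(1))\,m\,\sigma_2(m)$ as $m\to\infty$.
\end{theorem}

\subsection*{Byproducts}
Two intermediate results hold in greater generality. Theorem~\ref{th:lag}
gives a Lagrange system for all the leading coefficients.
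Proposition~\ref{prop:NO} evaluates them for a Euclidean triple with any
number of exceptional parts divisible by $k$ in the third partition. The
answer involves the hook weights of Nekrasov and Okounkov \cite{NO}, with mass
$1/k$.

\bigskip
Our notation for symmetric functions is that of \cite{Mcd}.

\section{The Lagrange system of the leading coefficients}

\subsection{Background}
Denote by $\delta_a$ the specialization $p_a=1$, $p_i=0$ for $i\ne a$, and set
\begin{equation}
c_\theta(x)=\prod_{s\in\theta}(\alpha a(s)+l(s)+x),
\end{equation}
where $a(s)$ and $l(s)$ are the arm and the leg of the box $s$. With
$P_\theta$ the monic Jack function, we have \cite[VI.10]{Mcd}
\begin{equation}\label{eq:basic}
J_\theta=c_\theta(1)P_\theta,\quad
\<J_\theta,J_\theta\>=c_\theta(1)c_\theta(\alpha),\quad
J_\theta(\delta_1)=1 .
\end{equation}
The adjoint of the multiplication by $p_i$ is
$p_i^\perp=\alpha i\,\partial/\partial p_i$.

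The substitution $p_i\mapsto(-1)^{i-1}\alpha p_i$ sends $J^{(\alpha)}_\theta$
to $\alpha^{|\theta|}J^{(1/\alpha)}_{\theta'}$. Hence, replacing $\alpha$ by
$1/\alpha$ divides $h=h_{\lambda\mu\nu}$ by $(-\alpha)^d$. As observed by
La~Croix \cite{LaC}, one can therefore write
\begin{equation}\label{eq:gamma}
h(b)=\sum_{0\le i\le d/2}h_i\,b^{d-2i}(1+b)^i,
\quad\text{so that}\quad \tau=h_0=(-1)^dh(-1).
\end{equation}
We are thus led to compute $\W$ at $\alpha=0$, a limit known in gauge theory
as that of Nekrasov and Shatashvili \cite{NS}.

\subsection{A Lagrange lemma}
In this section, a partition is encoded by the sequence $m=(m_1,m_2,\ldots)$,
where $m_j$ is its number of columns of height $j$. Its size is
$|m|=\sum jm_j$, and $m+\un_j$ has one more column of height~$j$.

Let $A$ be a commutative $\Q$-algebra, and let $A[[y,\alpha]]$ be the ring of
all formal series in $y_1,y_2,\ldots$ and $\alpha$. Such a series can be
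evaluated at $y=\alpha m$, and is determined by these values.

\begin{lemma}\label{lem:lag}
Let $f(m)\in A((\alpha))$ satisfy $f(0)=1$ and
\begin{equation}\label{eq:ratio}
\alpha(m_j+1)\,f(m+\un_j)=R_j(\alpha m,\alpha)\,f(m),\quad
\text{with } R_j\in A[[y,\alpha]].
\end{equation}
Set $Z=\sum_mf(m)t^{|m|}$. Then $\alpha\,t\partial_t\log Z$ is regular at
$\alpha=0$, where its value is $\sum_jj\eta_j$, the $\eta_j\in tA[[t]]$ being
the unique solution of
\begin{equation}
\eta_j=t^jR_j(\eta,0)\qquad(j\ge1).
\end{equation}
\end{lemma}

\Proof
For $g\in A[[y,\alpha]]$, set
$\<g\>=Z^{-1}\sum_mf(m)g(\alpha m,\alpha)t^{|m|}$, and write
$g=g(0,\alpha)+\sum_jy_jg_j$. Shifting $m$ by $\un_j$ in $\<y_jg_j\>$, we get
the first of the two identities
\begin{align*}
\<g\>&=g(0,\alpha)+\sum_jt^j\,\<R_j(y,\alpha)\,g_j(y+\alpha\un_j,\alpha)\>,\\
g(\eta,0)&=g(0,0)+\sum_jt^jR_j(\eta,0)\,g_j(\eta,0).
\end{align*}
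By induction on $n$, the coefficient of $t^n$ in $\<g\>-g(\eta,0)$ lies in
$\alpha A[[\alpha]]$ for all $g$. It remains to take $g=\sum_jjy_j$.
\qed

\subsection{Adding a column to a hook product}
Set $y_{ir}=y_i+\cdots+y_r$ and
\begin{equation}\label{eq:H}
H_j(y;x)=\prod_{i=1}^j\Big[(y_{ij}+j-i+x)
\prod_{r>j}\frac{y_{ir}+r-i+x}{y_{i,r-1}+r-i+x}\Big].
\end{equation}
Then
\begin{equation}\label{eq:cH}
c_{m+\un_j}(x)=H_j(\alpha m;x)\,c_m(x).
\end{equation}
Indeed, insert the new column to the left of those of height $j$. Its box in
row $i$ contributes the first factor. In this row, the arms of the boxes lying
in the columns of height $r>j$ all increase by one, and their contribution
telescopes to the second factor.

The series $H_j(y;\alpha)$ is the product of $y_j+\alpha$ by a unit of
$\Q[[y,\alpha]]$. We set $H^\circ_j(y)=H_j(y;0)/y_j$.

\subsection{Adding a column to a Jack function}
Regard $P_m$ as a polynomial in the elementary functions $e_j$, with $e_0=1$.
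Set $e^m=\prod_je_j^{m_j}$ and
\begin{equation}
\vartheta_j=e_j\frac{\partial}{\partial e_j},\qquad
\E=\sum_j\binom j2\vartheta_j,\qquad
z_j=\frac{e_{j-1}e_{j+1}}{e_j^2}.
\end{equation}
We have $\E z_j=z_j$, so that $\E$ is invertible on the ideal $I$ of $\Q[z]$
generated by the $z_j$. For $i\ge j\ge s\ge1$, the quotient
$e_{i+s}e_{j-s}/(e_ie_j)$ is a monomial of $I$. By triangularity for the
dominance order, it follows that $P_m/e^m\in1+\Q(\alpha)\otimes I$.

Since the $e_j$ are multilinear in the underlying variables, the
Laplace-Beltrami operator, of which the $P_m$ are eigenfunctions, reads
\begin{equation}
D=\frac\alpha2\sum_{i,j}\gamma_{ij}
(\vartheta_i\vartheta_j-\delta_{ij}\vartheta_i)-\E,
\qquad
\gamma_{ij}=\frac1{e_ie_j}\sum_lx_l^2
\frac{\partial e_i}{\partial x_l}\frac{\partial e_j}{\partial x_l}.
\end{equation}
With $E(u)=\sum e_iu^i$, the generating series of the $e_ie_j\gamma_{ij}$ is
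$uv(E'(u)E(v)-E(u)E'(v))/(v-u)$. Hence, for $i\ge j$,
\begin{equation}\label{eq:gij}
\gamma_{ij}=\gamma_{ji}
=j-\sum_{s=1}^j(i-j+2s)\frac{e_{i+s}e_{j-s}}{e_ie_j}\ \in\ j+I .
\end{equation}

The next lemma is a form of the strong factorization property of \cite{DF}.
We need the differential equation which comes with it.

\begin{lemma}\label{lem:F}
There is a unique series $F(y,\alpha)$ of order at least $2$ with coefficients
in $I$ such that, with $\xi_i=y_i+\vartheta_iF$,
\begin{equation}\label{eq:ric}
\begin{split}
2\,\E F={}&\sum_{i,j}\gamma_{ij}
(\xi_i\xi_j+\alpha\vartheta_i\vartheta_jF-\alpha\delta_{ij}\xi_i)\\
&-\sum_{i,j}\min(i,j)(y_iy_j-\alpha\delta_{ij}y_i).
\end{split}
\end{equation}
Moreover, $P_m=e^m\exp(F(\alpha m,\alpha)/\alpha)$.
\end{lemma}

\Proof
By \eqref{eq:gij}, each coefficient of the right-hand side is in $I$. It
involves finitely many coefficients of $F$, all of lower degree in
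$(y,\alpha)$. This defines $F$ by induction.

Equation \eqref{eq:ric} says that $e^m\exp(F(\alpha m,\alpha)/\alpha)$ is an
eigenfunction of $D$. Now, $D$ is triangular on the monomials $e^mz^\beta$.
The diagonal entry at $e^mz^\beta$ differs from that at $e^m$ by
$-\sum_i\beta_i+O(\alpha)$, which is nonzero for $\beta\ne0$. So $D$ has only
one eigenfunction in $e^m\Q((\alpha))[[z]]$ beginning with $e^m$.
\qed

\medskip
Consequently, $P_{m+\un_j}/P_m$ is the value at $y=\alpha m$ of a series in
$(y,\alpha)$ with coefficients in $\Q[e_i^{\pm1}]$. At $\alpha=0$, this series
reduces to
\begin{equation}
\rho_j(y;p)=e_j\exp\frac{\partial F(y,0)}{\partial y_j},
\end{equation}
which is homogeneous of degree $j$ for the grading $\deg e_i=\deg p_i=i$. From
\eqref{eq:basic} and \eqref{eq:cH},
\begin{equation}\label{eq:planch}
\rho_j(y;\delta_1)=H_j(y;1)^{-1}.
\end{equation}

\subsection{The Lagrange system}
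The general term of $\Phi$ is the product of three $P_m$ by
$c_m(1)^2/c_m(\alpha)$. It satisfies \eqref{eq:ratio}, and we have proved:

\begin{theorem}\label{th:lag}
At $\alpha=0$, we have $t\partial_t\W=\sum_jjy_j$, where
\begin{equation}\label{eq:sys}
y_j=t^j\,\frac{H_j(y;1)^2}{H^\circ_j(y)}\,
\rho_j(y;p)\,\rho_j(y;p')\,\rho_j(y;p'').
\end{equation}
\end{theorem}

{\footnotesize
For example, $F(y,0)=-z_1y_1^2+\cdots$. With $X=e_1e_1'e_1''$, we find, modulo
$t^3$,
\begin{equation}
y_1=tX+2t^2X^2(1-z_1-z_1'-z_1''),\qquad y_2=4t^2e_2e_2'e_2''.
\end{equation}
The coefficient of $t^2$ in $y_1+2y_2$ is
$p_{11}p'_2p''_2+p_2p'_{11}p''_2+p_2p'_2p''_{11}-p_2p'_2p''_2$, in agreement
with $h_{2,2,2}=b$.
}

\section{Multiplication by a single cycle}

\subsection{An identity which does not involve $\alpha$}
In this section, $t=1$. Note that
$\Pi:=\Phi(p,p',\delta_1)=\exp\sum_ip_ip'_i/(\alpha i)$ is the Cauchy kernel.
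Let $\delta_1-\alpha[z]$ be the specialization $p''_i=\delta_{i1}-\alpha z^i$.

\begin{lemma}\label{lem:indep}
The quotient $\Phi(p,p',\delta_1-\alpha[z])/\Pi$ is independent of $\alpha$.
\end{lemma}

\Proof
By Taylor's formula,
$J_\theta(\delta_1-\alpha[z])=\sum_j(-z)^jf_j(\theta)$, where
$f_j(\theta)=(e_j^\perp J_\theta)(\delta_1)$. Fix $N\ge j$, and restrict to
$\ell(\theta)\le N$. We use two known facts. The function $f_j$ is a symmetric
polynomial of degree at most $j$ in the $\alpha\theta_i-i$ \cite{OO}, and such
a polynomial is determined by its values on the partitions of size at most $j$
\cite{KS}. These values are $0$, except for
$f_j(1^j)=(\alpha)_j:=\alpha(\alpha+1)\cdots(\alpha+j-1)$.

It follows that $f_j(\theta)$ is the coefficient of $(X)_{N-j}$ in the
expansion of
\begin{equation}\label{eq:sek}
\prod_{i=1}^N(X+N-i+\alpha\theta_i)
\end{equation}
on the rising factorials. Indeed, this coefficient is a polynomial of the same
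kind. It vanishes if $\ell(\theta)<j$, since \eqref{eq:sek} is divisible by
$(X)_{N-\ell(\theta)}$. For $\theta=1^j$, it is the value of
$\prod_{i\le j}(X+N-i+\alpha)$ at $X=j-N$, which is $(\alpha)_j$.

Now, \eqref{eq:sek} is the eigenvalue on $J_\theta(x_1,\ldots,x_N)$ of the
Sekiguchi operator \cite[VI.3, VI.4]{Mcd}
\begin{equation}
\prod_{i<l}(x_i-x_l)^{-1}\sum_{w\in\SG_N}\epsilon(w)
\prod_{i=1}^Nx_i^{N-w(i)}(X+N-w(i)+\alpha x_i\partial_{x_i}).
\end{equation}
This operator has order at most one in each variable, and $\Pi$ is a product
of functions of one variable $x_i$. Applying it to $\Pi$ and dividing by $\Pi$
therefore replaces $\alpha x_i\partial_{x_i}$ by $\sum_lp'_lx_i^l$, and
$\alpha$ disappears. Thus the coefficient of $z^j$ in our quotient does not
depend on $\alpha$, for any number $N\ge j$ of variables.
\qed

\subsection{Proof of Theorem \ref{th:hook}}
Let $U$ be the logarithm of this quotient. Since the coefficients of $\W$ are
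polynomials in $\alpha$, letting $\alpha$ tend to $0$ gives
\begin{equation}\label{eq:U0}
U=-\sum_{j\ge1}z^j\,\frac{\partial\W}{\partial p''_j}(p,p',\delta_1)
\Big|_{\alpha=0}.
\end{equation}

For $\alpha=1$, $\log\Phi$ counts connected oriented bipartite maps, each
divided by its number of automorphisms. A face of degree $2i$ has weight
$\delta_{i1}-z^i$: it is either an unmarked digon, of weight $1$, or a marked
face, of weight $-z^i$. The maps without marked face make up $\log\Pi$. In the
other ones, collapse each bundle of $w$ parallel edges separated by unmarked
digons into one edge of weight $w$. Numbering the $j$ remaining edges, we get
a weighted map, all of whose faces are marked. By Euler's formula, their
number has the parity of $d(M)+1$, so that
\begin{equation}\label{eq:U1}
U=-\sum_{j\ge1}\frac{z^j}{j!}\sum_{M\text{ of order }j}
(-1)^{d(M)}p_{\lambda(M)}p'_{\mu(M)}.
\end{equation}
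For $\nu=(j,1^{n-j})$, we have $d=j+1-\ell(\lambda)-\ell(\mu)$. The theorem
follows from \eqref{eq:U0}, \eqref{eq:U1} and \eqref{eq:gamma}.
\qed

\subsection{Proof of Theorem \ref{th:low} (a)}
As in \cite{Dol}, we recover $h$ from $\tau$, $h(0)$ and $h(1)$. In
\eqref{eq:gamma}, we have $h_0=\tau\ge0$, and $h_{d/2}=h(0)\ge0$ for even $d$.
There remains only $h_1$, given by
\begin{equation}\label{eq:h1}
2h_1=h(1)-\tau\quad(d=3),\qquad 2h_1=h(1)-\tau-4h(0)\quad(d=4).
\end{equation}

After collapsing the digons, $h(0)$ and $h(1)$ count maps with one face and
$j$ weighted edges. A pair $(\sigma,\pi)$ is a rotation system on a connected
bipartite graph with edge set $[j]$. Fix a spanning tree in each such graph;
it leaves out $d$ edges. An embedding in an arbitrary surface is given by a
rotation system and a vector $s\in{\mathbb F}_2^d$ of twists on these $d$
edges, up to reversing all the rotations.

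By \cite{Moh}, the number of faces is one plus the corank of
$A_M+\operatorname{diag}(s)$, where $A_M$ is the alternating matrix over
${\mathbb F}_2$ recording which of the $d$ edges interlace around the tree.
Let $N_M$ be the number of $s$ for which $A_M+\operatorname{diag}(s)$ is
invertible. An oriented map with $n$ edges has $n$ possible roots, and an
unoriented one has $2n$. Hence
\begin{equation}
\tau=\frac n{j!}\sum_M1,\qquad
h(0)=\frac n{j!}\sum_{\det A_M\ne0}1,\qquad
h(1)=\frac n{j!}\sum_MN_M,
\end{equation}
where $M$ runs over the weighted maps of Theorem~\ref{th:hook}.

If a leading principal minor is nonzero, the next diagonal entry can be chosen
so that the next one is nonzero. So $N_M\ge1$, which settles $d=3$. Let $d=4$
and $\det A_M\ne0$. We may assume that the entry $(1,2)$ is $1$. Each of the
three choices $(s_1,s_2)\neq(1,1)$ makes the first block of size $2$
invertible, and can be completed. For $(0,0)$, the Schur complement of this
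block in $A_M$ is alternating and invertible, so that there are three
completions. Thus $N_M\ge5$, and $h_1\ge0$ by \eqref{eq:h1}.
\qed

\section{The Euclidean triples}

\subsection{Sparse specializations}
We wish to evaluate \eqref{eq:sys} at points where most of the $e_j$ vanish,
although $F$ has poles there. Fix $a\ge2$. Call an index \emph{inner} if it is
divisible by $a$, and \emph{outer} otherwise.

\begin{lemma}\label{lem:sparse}
Let $p_i=0$ for outer $i$, and assume that the inner $e_i$ are nonzero. For
outer $i$, replace $e_i$ by $\varepsilon$ and $y_i$ by $\varepsilon^2y_i$.
Then no $\rho_j$ contains a negative power of $\varepsilon$, and $\rho_j$ is
divisible by $\varepsilon$ for outer $j$. At $\varepsilon=0$,
\begin{equation}\label{eq:sparse}
\rho_{aj}=(-1)^{(a-1)j}\rho_j(\tilde y;\tilde p),\quad\text{where}\quad
\tilde y_i=y_{ai}/a,\ \ \tilde p_i=p_{ai}/a .
\end{equation}
\end{lemma}

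\Proof
Write $F$ for $F(y,0)$, and keep the $e_i$ as indeterminates. For outer $i$,
give weight $1$ to $e_i$ and $2$ to $y_i$; the other variables have weight
$0$. Say that a series is \emph{pure} if it involves only inner variables, and
\emph{small} if all its monomials have weight at least $2$. We claim that $F$
is the sum of a pure series and a small one.

Assume this up to some degree in $y$. Up to this degree, $\xi_i$ is small for
outer $i$, and is pure plus small for inner $i$. Consider a term
$\gamma_{ij}\xi_i\xi_j$ of \eqref{eq:ric}.
\begin{itemize}
\item If $i$ and $j$ are inner, each monomial of $\gamma_{ij}$ is pure or of
weight $2$.
\item If exactly one of them is outer, so is one of $i+s$, $j-s$. The weights
in $\gamma_{ij}$ are nonnegative, and the term is small.
\item If both are outer, the weights are at least $-2$ in $\gamma_{ij}$ and at
least $4$ in $\xi_i\xi_j$, so the term is small.
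\end{itemize}
Since $\E$ is diagonal on monomials, the claim holds in the next degree.

Set $\tilde e_i=e_{ai}$. The pure part of $\gamma_{ai,aj}$ is
$a\gamma_{ij}(\tilde e)$. On pure monomials of degree zero in the $e_i$, the
operator $\E$ is $a^2$ times the corresponding operator in the $\tilde e_i$.
The pure part of \eqref{eq:ric} is therefore the recursion defining
$aF(\tilde y)$, computed with the $\tilde e_i$, and this series is the pure
part of $F$.

For outer $j$, the series $\partial F/\partial y_j$ has nonnegative weights.
For inner $j$, it is the derivative of the pure part plus a small series.
Finally, $e_{ai}(p)=(-1)^{(a-1)i}e_i(\tilde p)$, and \eqref{eq:sparse} follows
by homogeneity.
\qed

\medskip
The hook products are easier. If $y_{ai}=a\tilde y_i$ and the outer $y_i$
vanish, the factors of \eqref{eq:H} with outer $r$ are equal to $1$. Grouping
the rows by their residues modulo $a$, we get
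\begin{equation}\label{eq:gauss}
H_{aj}(y;x)=a^{aj}\prod_{i=0}^{a-1}H_j\Big(\tilde y;\frac{i+x}a\Big).
\end{equation}

\subsection{From Euclidean triples to hook weights}
Set $\kappa_1=k/k_1$ and $\kappa_2=k/k_2$. The three Euclidean triples share
the following properties:
\begin{enumerate}[label=(E\arabic*)]
\item $k$ is the least common multiple of $k_1$ and $k_2$;
\item $\kappa_1+\kappa_2+1=k$;
\item the fractions $i/k$ with $0<i<k$ are, without repetition, $1/k$,
$1-1/k$, the $i/\kappa_1$ with $0<i<\kappa_1$, and the $i/\kappa_2$ with
$0<i<\kappa_2$.
\end{enumerate}
With $r=(r_i)$ a new set of power sums, define
\begin{equation}
\Psi(r)=\sum_\theta
\frac{c_\theta(1-\frac1k)\,c_\theta(\alpha+\frac1k)}
{c_\theta(1)\,c_\theta(\alpha)}\,J_\theta(r)\,q^{|\theta|}.
\end{equation}

\begin{proposition}\label{prop:NO}
Let $q=t^k$, $p''_{ki}=k^{1-i}r_i$, and $p''_l=0$ if $k\nmid l$. Then
\begin{equation}
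\W(\delta_{k_1},\delta_{k_2},p'')\big|_{\alpha=0}
=k\lim_{\alpha\to0}\alpha\log\Psi(r).
\end{equation}
\end{proposition}

\Proof
We work over the field $\Q(r)$. In each of the three specializations, replace
the vanishing $e_j$ by $\varepsilon$. The coefficients of $\W$ are polynomials
in the $e_j$, so we may solve \eqref{eq:sys} first and set $\varepsilon=0$
afterwards.

If $k\nmid j$, then by (E1), $j$ is outer for at least two of $k_1$, $k_2$,
$k$. By Lemma~\ref{lem:sparse} and induction on the degree in $t$, the
solution has no negative power of $\varepsilon$, and $y_j$ is divisible by
$\varepsilon^2$ for $k\nmid j$. We can thus set $\varepsilon=0$ in the
equations for the $y_{kj}=k\tilde y_j$.

Abbreviate $H_j(\tilde y;x)$ to $H(x)$ and $H_j^\circ(\tilde y)$ to $H^\circ$.
By \eqref{eq:gauss},
\begin{equation}
\frac{H_{kj}(y;1)^2}{H^\circ_{kj}(y)}
=k^{kj+1}\,\frac{H(1)^2}{H^\circ}\prod_{i=1}^{k-1}H(i/k).
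\end{equation}
By \eqref{eq:sparse}, \eqref{eq:planch} and \eqref{eq:gauss}, the first two
factors $\rho_{kj}$ become
\begin{equation}
(-1)^{(k-\kappa)j}\,k^{-\kappa j}\prod_{i=1}^{\kappa}H(i/\kappa)^{-1},
\qquad\kappa=\kappa_1,\kappa_2,
\end{equation}
and the third one becomes $(-1)^{(k-1)j}k^{-j}\rho_j(\tilde y;r)$. By (E2),
the signs and the powers of $k$ cancel. By (E3), what is left is
\begin{equation}
\tilde y_j=q^j\,\frac{H(1-\frac1k)\,H(\frac1k)}{H^\circ}\,\rho_j(\tilde y;r).
\end{equation}
This is the system which Lemma~\ref{lem:lag} associates with $\Psi$. Hence, at
$\alpha=0$,
$t\partial_t\W=k^2\sum_jj\tilde y_j=k^2\alpha\,q\partial_q\log\Psi$, and we
conclude since $t\partial_t=k\,q\partial_q$.
\qed

\subsection{Conclusion of the proof of Theorem \ref{th:eucl}}
We use the diagonal case of the Pieri formula of Carlsson and Okounkov
\cite{CO}. In our notation, it says that if $u+v=\alpha-1$ and
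\begin{equation}
\Gamma=\exp\Big(\frac u\alpha\sum_i\frac{p_i}i\Big)
\exp\Big(v\sum_i\frac\partial{\partial p_i}\Big),
\end{equation}
then the coefficient of $J_\theta$ in $\Gamma J_\theta$ is
$c_\theta(1+u)c_\theta(\alpha-u)/(c_\theta(1)c_\theta(\alpha))$. We take
$u=-1/k$.

Let $C_j$ be the operator with eigenvalue
$\alpha\,(\partial J_\theta/\partial p_j)(\delta_1)$ on $J_\theta$, and let
$Q$ be the multiplication by $q^n$ in degree $n$. Then
\begin{equation}\label{eq:trace}
\alpha\frac{\partial\log\Psi}{\partial r_j}(\delta_1)
=\frac{\Tr(Q\Gamma C_j)}{\Tr(Q\Gamma)}.
\end{equation}
For $t=1$, we have
$C_j\Pi=\Pi\cdot(\partial\W/\partial p''_j)(p,p',\delta_1)$ and
$p_\mu^\perp\Pi=p'_\mu\Pi$. An operator being determined by its action on
$\Pi$,
\begin{equation}
C_j=\sum_{n\ge j}\frac1n\sum_{\lambda,\mu\vdash n}
h_{\lambda,\mu,(j,1^{n-j})}(b)\,p_\lambda p_\mu^\perp .
\end{equation}

Set $L_i=q^i/(1-q^i)$. On $\Q[p_i]$, the trace of
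$Q\exp(xp_i)\exp(x'\partial/\partial p_i)$ is $(1+L_i)\exp(xx'L_i)$. Therefore
\begin{equation}
\frac{\Tr\big(Q\Gamma\,e^{\sum x_ip_i}e^{\sum x'_ip_i^\perp}\big)}{\Tr(Q\Gamma)}
=\exp\sum_i\big(v(1+L_i)x_i+uL_ix'_i+\alpha iL_ix_ix'_i\big).
\end{equation}
At $\alpha=0$, the quotient \eqref{eq:trace} is thus obtained from $C_j$ by
the substitution
\begin{equation}
p_i\mapsto-\frac{k-1}k\,\frac1{1-q^i},\qquad
p_i^\perp\mapsto-\frac1k\,\frac{q^i}{1-q^i}.
\end{equation}
By Theorem~\ref{th:hook} and \eqref{eq:gamma}, the result is $(-k)^{-j-1}$
times the right-hand side of \eqref{eq:eucl}. By Proposition~\ref{prop:NO}, it
is also $k^{-j}\sum_mh^{(k)}_{j,m}(-1)\,q^m/(km)$, which is $(-k)^{-j-1}$
times the left-hand side.
\qed

\subsection{Divisor sums}
For $j=2$, there are three transitive pairs, and the right-hand side of
\eqref{eq:eucl} is $\binom k2S$, with
\begin{equation}
S=\sum_{i,l\ge1}L_{i+l}\big(1+L_{i+l}+(1+L_i)(1+L_l)\big).
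\end{equation}
The identity
\begin{equation}\label{eq:LL}
L_iL_l=L_{i+l}(1+L_i+L_l)
\end{equation}
turns this into
\begin{equation}
S=2\sum_{n>l\ge1}L_n(1+L_n)(1+L_l)
=2\sum_{n>l\ge1}\ \sum_{i\ge1,\,s\ge0}i\,q^{ni+ls}
=2\sum_{1\le i\le i'}iL_iL_{i'},
\end{equation}
where $i'=i+s$. Multiplying \eqref{eq:LL} by $i$ and summing over $i$ and $l$
gives $\sum_{i,l}iL_iL_l=\sum_n\binom n2L_n+\sum_{n>l}nL_nL_l$. Hence
$S=2\sum_n\binom n2L_n$, that is,
\begin{equation}\label{eq:div}
\tau^{(k)}_{2,m}=\binom k2m\,(\sigma_2(m)-\sigma_1(m)).
\end{equation}
The same divisor sum appears in \cite{CO}, as an integral over Hilbert schemes.

\section{Application to flat surfaces with three crosscaps}

By \eqref{eq:gamma} and \eqref{eq:div}, Theorem~\ref{th:low}~(b) will follow
from the estimate
\begin{equation}\label{eq:goal}
h^{(k)}_{2,m}(1)\ge\Big(\binom k2+1-o(1)\Big)\,m\,\sigma_2(m).
\end{equation}
As is customary for orientable tilings \cite{Eng}, we regard the maps as flat
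surfaces. Let $T$ be a triangle with angles $\pi/k_1$, $\pi/k_2$, $\pi/k$ and
vertices of colors $1,2,3$. By (ii), $h^{(k)}_{2,m}(1)$ is the number of
connected closed surfaces glued from $2km$ copies of $T$, respecting the
colors, with one copy distinguished, in which the angle is $4\pi$ at one
vertex of color $3$ and $2\pi$ at all other vertices.

\subsection{From hexagons to surfaces}
Put the vertex of color $3$ at the origin. The reflections in the sides of $T$
generate a group $G=\Lambda\rtimes G_0$, where $\Lambda$ is a lattice and
$G_0$ is dihedral of order $2k$. We normalize the covolume of $\Lambda$ to
$1$, so that $T$ has area $1/2k$. For each reflection $s\in G_0$, let
$\beta_s$ generate $(1+s)\Lambda$. The $\pm\beta_s$ form a root system of type
$A_2$, $B_2$, $G_2$ for $k=3,4,6$.

A \emph{base} is a sequence of three nonzero vectors $v_i=w_i\beta_{s_i}$,
$w_i\in\Z$, with sum zero. It is \emph{primitive} if $\gcd(w_1,w_2,w_3)=1$,
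and \emph{degenerate} if the $v_i$ are collinear. Its vertices are $B_1=0$,
$B_2=v_1$, $B_3=v_1+v_2$, and $B_4=B_1$.

Choose $u_i\in\Lambda$ with $u_i+s_iu_i=v_i$, so that the isosceles triangle
with base $B_iB_{i+1}$ and apex $A_i=B_i+u_i$ points outwards. For a
degenerate base, we put the widest triangle on one side of the line and the
two others on the opposite side, which gives two possibilities. We obtain a
hexagon $B_1A_1B_2A_2B_3A_3$.

The glide reflection $x\mapsto A_i+s_i(x-B_i)$ belongs to $G$ and maps
$B_iA_i$ onto $A_iB_{i+1}$. Glue these sides accordingly. The six vertices
become one point of angle $4\pi$, and the tiling of the plane descends to the
quotient. The result is a surface of the required kind, $m$ being the area of
the hexagon. This area is an integer, since each vertex of color $3$ is
surrounded by $2k$ or $4k$ copies of $T$. Each isosceles triangle becomes a
flat M\"obius band, whose width is the height of the triangle.

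\subsection{Counting the surfaces}
Fix a finite set of bases, and a number $L$ larger than the lengths of their
sides. We keep the hexagons whose three heights exceed~$L$.

The vector $u_i$ ranges over a coset of $\Lambda\cap\ker(1+s_i)$, whose
generator has determinant $\pm2$ with $\beta_{s_i}$. The area of the $i$-th
isosceles triangle thus ranges over an arithmetic progression of difference
$|w_i|$. Consider the $g$-fold dilate of a primitive base $(w_i\beta_{s_i})$.
Dilating a hexagon shows that its hexagons have areas divisible by $g$. For
$g\mid m$, the number of those of area $m$ is therefore
\begin{equation}\label{eq:count}
\frac{(m/g)^2}{2\,|w_1w_2w_3|}+O(m),
\end{equation}
and twice as much if the base is degenerate.

A geodesic which enters the interior of a band has to cross it. The geodesic
segments of length at most $L$ joining the cone point to itself are thus
contained in the boundaries of the bands, and they cover these boundaries. So
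the bands are determined by the surface.

To recover the hexagon, one numbers the bands ($6$ ways), cuts each of them
along the shortest crossing segment from the cone point on its boundary to
itself, and lays the result on the tiled plane with $B_1=0$ ($2k$ ways). For a
degenerate base, the cone point occurs twice on the boundary of one band,
which doubles the number of choices. A rooted surface therefore comes from at
most $12k$ pairs formed of a hexagon and a root, or $24k$ in the degenerate
case.

Each hexagon has $2km$ roots, and the divisors $g\le g_0$ of $m$ satisfy
$\sum_g(m/g)^2\ge(1-1/g_0)\,\sigma_2(m)$. Letting the set of bases grow, we
deduce from \eqref{eq:count} that
\begin{equation}\label{eq:liminf}
\liminf_{m\to\infty}\frac{h^{(k)}_{2,m}(1)}{m\,\sigma_2(m)}
\ge\frac1{12}\sum_{\text{primitive bases}}\frac1{|w_1w_2w_3|}.
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{th:low}}
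Euler's evaluation $\sum_{x,y\ge1}1/(xy(x+y))=2\zeta(3)$ shows that the same
sum over coprime pairs is $2$. A degenerate primitive base is given by one of
the $k$ lines, the sign and the position of its longest vector, and such a
pair. These bases contribute $k$ to the right-hand side of \eqref{eq:liminf}.

Any three distinct lines carry $12$ primitive bases, which have the same
$|w_i|$ up to order. The numbers of such sets of lines are as follows.
\begin{equation}
\begin{array}{c|cccc|c}
|w_i| &111&112&113&123&\text{contribution}\\ \hline
A_2&1&0&0&0&1\\
B_2&2&2&0&0&3\\
G_2&5&6&3&6&10
\end{array}
\end{equation}
The totals are $4$, $7$ and $16$, that is, $\binom k2+1$ in each case. This
proves \eqref{eq:goal}, and Theorem~\ref{th:low}.
\qed

\begin{note}{\rm
For $k=6$, the leading coefficient takes up $15/16$ of the surfaces
constructed above, so that the argument needs its precise asymptotics. The
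signs of the intermediate coefficients $h_i$ are not determined here for hooks
with $d\ge5$, nor for Euclidean triples with $j\ge3$.
}\end{note}

\end{document}
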